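\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Perm}{\mathcal{P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Log-concavity for Macdonald polynomials]{Log-concavity for Macdonald polynomials with $t\le q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Macdonald polynomial, Jack polynomial, log-concavity, Gelfand--Tsetlin pattern, $\beta$-corners process}

\begin{document}

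\begin{abstract}
We extend Okounkov's log-concavity theorem for weight multiplicities of $GL_n$ to the coefficients of Macdonald polynomials at $t=q^{\theta}$ for every real $\theta\geq 1$. As a function of the highest weight and the monomial together, the coefficient is log-concave up to a factor depending only on $n$ and $\theta$, and its stretched limit is exactly log-concave. Both statements fail for $\theta<1$. The main step is a convexity property of Cauchy determinants on interlacing sequences. It also shows that the $\beta$-corners process is log-concave for $\beta\geq 2$, and gives a Brunn--Minkowski inequality for Jack polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald \cite{Mac95} introduced symmetric polynomials $P_\lambda(x_1,\ldots,x_n;q,t)$ that specialize to Schur polynomials at $t=q$, and to Jack polynomials when $t=q^\theta$ and $q\to1$. At $t=0$, Sanderson \cite{San00} identified them and their nonsymmetric analogs with characters of affine Demazure modules. Assaf and Gonz\'alez \cite{AG20} realized these characters by crystals on tabloids, which decompose into finite Demazure crystals. Thus along both edges of the region $0\le t\le q$, the coefficients of $P_\lambda$ come from weight multiplicities.

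Haglund conjectured that some of this structure persists between the edges: for every positive integer $k$, the Schur coefficients of the integral form $J_\lambda(X;q,q^k)/(1-q)^{|\lambda|}$ should lie in $\mathbb{N}[q]$. Special cases are due to Yoo \cite{Yoo12} and Bhattacharya \cite{Bha22}, and Anshelevich and Huang \cite{AH26} recently treated $k=2$ in the Jack limit. In general, no module or crystal is known to account for the coefficients when $0<t<q$. It is therefore natural to ask which inequalities among weight multiplicities hold there.

Okounkov \cite{Oko96,Oko03} proved that asymptotic multiplicities are log-concave. For $GL_n$ these are volumes of slices of Gelfand--Tsetlin polytopes, and the result is an instance of the Brunn--Minkowski inequality. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS22} proved a discrete counterpart for Schur polynomials by means of Hodge theory, Zhang \cite{Zha26} extended it to skew shapes, and Lam, Postnikov and Pylyavskyy \cite{LPP07} proved related inequalities between products of Schur functions. All of these concern $t=q$. For general parameters, McSwiggen and Sahi \cite{MS26} obtained log-\emph{convexity} in $\lambda$ of $P_\lambda$ divided by its principal specialization. Away from $t=q$, Gelfand--Tsetlin patterns carry weights with Vandermonde-type factors in the denominator. These factors are log-convex, so the classical argument does not apply factor by factor.

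In this paper, we show that for $t\le q$ the numerator of the weight dominates its denominator. In the limit, the weight of two consecutive rows is a negative power of a Cauchy determinant, and interlacing makes the Cauchy matrix orthogonal after rescaling. A trace inequality then determines the sign of the Hessian (Theorem~\ref{thm:kernel}). We deduce that for $t=q^\theta$ with $\theta\ge1$, the coefficient of $x^a$ in $P_\lambda$ is comparable to a log-concave function of $(\lambda,a)$, uniformly in $\lambda$, $a$ and $0<q\le1$ (Theorem~\ref{thm:main}), and that its stretched limit is log-concave (Theorem~\ref{thm:limit}). The condition $\theta\geq1$ is sharp. As applications, we obtain log-concavity of the $\beta$-corners process of random matrix theory and a Brunn--Minkowski inequality for Jack polynomials.

Our results fall short of Haglund's conjecture. They give its consequence for root subgroups, namely monotonicity of the coefficients in dominance order, only up to a constant and in the limit, though for all real $k\geq 1$. They also concern symmetric polynomials only, and the exact discrete analog of \cite{HMMS22} is left open.

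\section{Cauchy determinants}

A function $f:\R^N\to[0,\infty)$ is \newword{log-concave} if $f(pu+(1-p)v)\ge f(u)^pf(v)^{1-p}$ for all $u,v$ and $0<p<1$. Products of such functions are log-concave, as are indicator functions of convex sets. We use the following theorem of Pr\'ekopa.

\begin{theorem}[\cite{Pre73}]\label{thm:prekopa}
If $f(u,v)$ is log-concave on $\R^N\times\R^M$ and $F(u)=\int f(u,v)\,dv$ is finite for all $u$, then $F$ is log-concave.
\end{theorem}

For $d\geq 0$ and $s>0$, set $\br{d}=\br{d}_s=(1-e^{-sd})/s$, and set $\br{d}_0=d$. This function of $d$ is increasing and concave and vanishes at $0$. Hence, for $d>0$,
\begin{equation}\label{eq:bracket}
\br{cd}\le c\br{d}\quad\text{for } c\ge1,\qquad 0\le \frac{\partial}{\partial d}\log\br{d}\le\frac1d .
\end{equation}
We say $x\in\R^m$ and $y\in\R^{m-1}$ \newword{interlace} if $x_1\ge y_1\ge x_2\ge\cdots\ge y_{m-1}\ge x_m$, and \newword{strictly interlace} if every inequality is strict.

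\begin{definition}
For $s\geq0$ and strictly interlacing $x,y$, the \newword{Cauchy kernel} is
\[
R_s(x,y)=\frac{\prod_{i,j}\br{|x_i-y_j|}}{\prod_{i<j}\br{x_i-x_j}\prod_{i<j}\br{y_i-y_j}} .
\]
\end{definition}

For example, if $m=2$ and the two gaps are $b=x_1-y_1$ and $c=y_1-x_2$, then $R_0=bc/(b+c)$, which is concave. To treat all $m$, we use the classical orthogonality of Cauchy matrices.

\begin{lemma}\label{lem:orth}
Let $x_1>y_1>x_2>\cdots>x_m>y_m$, and let $C$ be the $m\times m$ matrix with entries $1/\sinh(x_i-y_j)$. There are positive diagonal matrices $A,B$ such that $ACB$ is orthogonal.
\end{lemma}

\begin{proof}
Set $X_i=e^{2x_i}$ and $Y_j=e^{2y_j}$. Since $C_{ij}=2\sqrt{X_iY_j}/(X_i-Y_j)$, we may replace $C_{ij}$ by $1/(X_i-Y_j)$. Expand in partial fractions
\[
\prod_{j=1}^m\frac{u-Y_j}{u-X_j}=1+\sum_{i=1}^m\frac{\alpha_i}{u-X_i},
\qquad \alpha_i=\frac{\prod_j(X_i-Y_j)}{\prod_{l\ne i}(X_i-X_l)} .
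\]
The numerator and the denominator of $\alpha_i$ each have $i-1$ negative factors, so $\alpha_i>0$. Taking $u=Y_j$ gives $\sum_i\alpha_i/(X_i-Y_j)=1$ for every $j$. Subtracting two of these equations, we find for $j\ne l$ that
\[
\sum_i\frac{\alpha_i}{(X_i-Y_j)(X_i-Y_l)}=0 .
\]
Thus the columns of $\mathrm{diag}(\sqrt{\alpha_i})\,C$ are nonzero and mutually orthogonal, and we choose $B$ to normalize them.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every $s\ge0$ and $m\geq 2$, the function $\log R_s(x,y)$ is concave on the convex cone of strictly interlacing pairs.
\end{theorem}

\begin{proof}
We first show that $\log|\det C|$ is convex on the cone of Lemma~\ref{lem:orth}. Fix a point $(x,y)$ and a direction $(\xi,\eta)$. Choose $A,B$ for this point, and let $M(\tau)=A\,C(x+\tau\xi,y+\tau\eta)\,B$, so that $O=M(0)$ is orthogonal. Write $v_{ij}=\xi_i-\eta_j$ and $c_{ij}=\coth(x_i-y_j)$. At $\tau=0$ we have
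\[
M'_{ij}=-O_{ij}c_{ij}v_{ij},\qquad M''_{ij}=O_{ij}(2c_{ij}^2-1)v_{ij}^2 .
\]
Every real square matrix $Z$ satisfies $\tr(Z^2)\le\tr(Z^TZ)$. Applying this to $Z=O^TM'$ gives
\begin{align*}
(\log|\det M|)''&=\tr(O^TM'')-\tr\big((O^TM')^2\big)\\
&\ge\sum_{i,j}O_{ij}^2(2c_{ij}^2-1)v_{ij}^2-\sum_{i,j}O_{ij}^2c_{ij}^2v_{ij}^2\\
&=\sum_{i,j}\frac{O_{ij}^2v_{ij}^2}{\sinh^2(x_i-y_j)}\ \ge\ 0 .
\end{align*}
By Cauchy's determinant formula, this says the logarithm of
\begin{equation}\label{eq:square}
\frac1{|\det C|}=\frac{\prod_{i,j}|\sinh(x_i-y_j)|}{\prod_{i<j}\sinh(x_i-x_j)\sinh(y_i-y_j)}
\end{equation}
is concave.

Now let $y_m\to-\infty$. The factors of \eqref{eq:square} involving $y_m$ have product
\[
\tfrac12\exp\Big(\sum_{i\le m}x_i-\sum_{j\le m}y_j\Big)(1+o(1)).
\]
Concavity survives adding affine functions and taking pointwise limits, so the logarithm of the product of the remaining factors is concave. Since $\br{d}_2=e^{-d}\sinh d$ and each $|x_i-y_j|$ is linear on the cone, that logarithm differs from $\log R_2$ by an affine function. Rescaling the variables gives every $s>0$, and letting $s\to0$ gives $s=0$.
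\end{proof}

We also record that the kernel stays bounded when entries collide.

\begin{lemma}\label{lem:bound}
We have $R_s(x,y)\le\prod_{i=1}^{m-1}\br{y_i-x_m}$.
\end{lemma}

\begin{proof}
Use $\br{x_i-y_j}\le\br{x_i-x_{j+1}}$ for $i\le j\le m-1$, and $\br{y_i-x_{j+1}}\le\br{y_i-y_{j+1}}$ for $i\le j\le m-2$. This cancels the whole denominator and leaves the stated factors.
\end{proof}

\section{Pattern weights}

Fix $n\ge2$ and $\theta>0$. Throughout, $0<q\le1$ and $t=q^\theta$. At $q=1$, the symbol $P_\lambda$ denotes the limiting Jack polynomial, whose parameter is $\alpha=1/\theta$. Partitions have at most $n$ parts. We study the coefficients in
\[
P_\lambda(x_1,\ldots,x_n;q,q^\theta)=\sum_{a}K_{\lambda,a}(q)\,x^a .
\]

A \newword{pattern} is a real array $y=(y^{(m)}_i)_{1\le i\le m\le n}$ whose consecutive rows interlace. Its \newword{gaps} are the differences $y^{(m)}_i-y^{(m-1)}_i$ and $y^{(m-1)}_i-y^{(m)}_{i+1}$. Its \newword{shape} is $y^{(n)}$, and its \newword{weight} is given by $\wt(y)_m=|y^{(m)}|-|y^{(m-1)}|$, where $|\cdot|$ denotes the sum of the entries. We use the same terms for arbitrary arrays.

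Let $\Perm$ be the set of pairs $(\lambda,a)$ with $\lambda\in\R^n$ weakly decreasing and $a$ in the convex hull of the permutations of $\lambda$. It is the convex cone defined by $|a|=|\lambda|$ and $\sum_{i\in I}a_i\le\lambda_1+\cdots+\lambda_{|I|}$ for all $I$. By the classical criterion for nonvanishing of Kostka numbers, an integer pair is the shape and weight of an integer pattern if and only if it lies in $\Perm$. Consequently $\Perm$ is also the image of the cone of real patterns.

Write $q=e^{-s}$ and $[d]=\br{d}_s/\br{1}_s$. Let $\Gamma_q(d)=(1-q)^{1-d}(q;q)_\infty/(q^d;q)_\infty$, with $\Gamma_1=\Gamma$, and set
\[
G(d)=\frac{\Gamma_q(d+\theta)}{\Gamma_q(d+1)} .
\]
In this notation, Macdonald's tableau formula reads as follows.

\begin{theorem}[{\cite[VI.7]{Mac95}}]\label{thm:mac}
We have $K_{\lambda,a}(q)=\sum_T\psi_T$, summed over the integer patterns $T$ of shape $\lambda$ and weight $a$. Here $\psi_T=\prod_{m=2}^n\psi_{T^{(m)}/T^{(m-1)}}$, and for rows $\nu,\mu$ of lengths $m,m-1$,
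\begin{equation}\label{eq:psi}
\psi_{\nu/\mu}=\prod_{1\le i\le j<m}
\frac{G(\nu_i-\mu_j+\theta(j-i))\;G(\mu_i-\nu_{j+1}+\theta(j-i))}
{G(\mu_i-\mu_j+\theta(j-i))\;G(\nu_i-\nu_{j+1}+\theta(j-i))} .
\end{equation}
\end{theorem}

For example, for a one-row shape and a monomial in two variables,
\begin{equation}\label{eq:row}
K_{(d),(j,d-j)}(q)=\frac{G(j)\,G(d-j)}{G(0)\,G(d)} .
\end{equation}

For the rest of this section assume $\theta\ge1$. We write $A\asymp B$ if $A/B$ lies between two positive constants depending only on $n$ and $\theta$. In particular, the constants do not depend on $q$.

\begin{lemma}\label{lem:gamma}
For $d>0$ we have $[d]^{\theta-1}\le G(d)\le[d+\theta]^{\theta-1}$. For $d\ge0$ we have $G(d)\asymp[d+1]^{\theta-1}$.
\end{lemma}

\begin{proof}
The function $g=\log\Gamma_q$ is convex on $(0,\infty)$ and satisfies $g(u+1)-g(u)=\log[u]$. Hence $\log[u-1]\le g'(u)\le\log[u]$ for $u>1$. Integrating from $d+1$ to $d+\theta$ gives the first claim. For $d\geq0$ we have $G(d)=G(d+1)[d+1]/[d+\theta]$. The second claim follows by applying the first to $G(d+1)$ and using \eqref{eq:bracket}.
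\end{proof}

Many gaps of an integer pattern may vanish, so we separate the entries before applying Theorem~\ref{thm:kernel}. Let $\G$ be the convex set of arrays all of whose gaps are at least $-\frac12$. For $y\in\G$, set $\hat y^{(m)}_i=y^{(m)}_i+m-2i$. This increases every gap by $1$, so consecutive rows of $\hat y$ strictly interlace.

\begin{definition}
The \newword{continuous weight} of $y\in\G$ is
\[
w(y)=\prod_{m=2}^n\left(\frac{R_s(\hat y^{(m)},\hat y^{(m-1)})}{\br{1}^{m-1}}\right)^{\theta-1},
\]
and $w(y)=0$ for $y\notin\G$.
\end{definition}

\begin{proposition}\label{prop:w}
The function $w$ is log-concave. On $\G$, the function $\log w$ is Lipschitz with a constant depending only on $n$ and $\theta$. Every integer pattern $T$ satisfies $\psi_T\asymp w(T)$.
\end{proposition}

\begin{proof}
Log-concavity follows from Theorem~\ref{thm:kernel} since $\theta\ge1$. The numerator of the $m$th kernel has $m-1$ more factors than its denominator. Hence $w(y)$ is a product of factors $[u]^{\pm(\theta-1)}$, where $u$ is a distance between two entries of $\hat y$ in equal or consecutive rows. Each such distance is at least $\frac12$ on $\G$, so \eqref{eq:bracket} gives the Lipschitz bound.

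The denominator of \eqref{eq:psi} contains $m-1$ factors $G(0)\asymp1$. The other factors of \eqref{eq:psi} correspond bijectively to the factors of the $m$th kernel, with numerators matching numerators. Each has the form $G(d+\theta h)$, where $0\le h<n$ and $d\ge0$ is a difference of two entries of $T$. The corresponding distance in $\hat T$ is $d+r$ with $1\le r\le2n$. By Lemma~\ref{lem:gamma} and \eqref{eq:bracket}, we have $G(d+\theta h)\asymp[d+r]^{\theta-1}$. The number of factors depends only on $n$, so $\psi_T\asymp w(T)$.
\end{proof}

\section{Coefficients}

To pass from single patterns to their sum, we must round real patterns to integer ones without changing the shape or the weight. The next lemma is a form of the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST86}, and we include the proof.

\begin{lemma}\label{lem:round}
Let $A$ be an integer matrix with linearly independent columns. There is a constant $\rho$ with the following property. If $Au\le b$ has an integer solution and $y$ is a real vector with $(Ay)_r\le b_r+1$ for every row $r$, then $Au\le b$ has an integer solution with $\|u-y\|_\infty\le\rho$.
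\end{lemma}

\begin{proof}
Let $N$ be the number of columns. Each way of requiring $(Av)_r\ge0$ for some rows and $(Av)_r\le0$ for the others defines a rational polyhedral cone. Fix finitely many integer generators for each of these finitely many cones.

Let $u_0$ be an integer solution, and choose a cone containing $y-u_0$. By Carath\'eodory's theorem, $y-u_0=\sum_{j=1}^Nc_jg_j$ with $c_j\ge0$ and $g_j$ among the generators of that cone. Set $c_j'=\max(0,\lfloor c_j\rfloor-1)$ and $u=u_0+\sum_jc_j'g_j$. Since $0\le c_j-c_j'\le2$, the distance $\|u-y\|_\infty$ is bounded in terms of $A$ alone.

Fix a row $r$. If no $j$ has both $c'_j>0$ and $(Ag_j)_r>0$, then $(Au)_r\le(Au_0)_r\le b_r$. Otherwise $(Ag_j)_r\ge0$ for all $j$, and for some $j$ we have $(Ag_j)_r\ge1$ and $c_j'\le c_j-1$. Then $(Au)_r\le(Ay)_r-1\le b_r$.
\end{proof}

For $(\lambda,a)\in\R^n\times\R^n$, let $\Omega(\lambda,a)$ be the set of $y\in\G$ with $\|y^{(n)}-\lambda\|_\infty\le\frac12$ and $\|\wt(y)-a\|_\infty\le\frac12$. It is a bounded subset of $\R^{n(n+1)/2}$. Define
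\[
\Phi_q(\lambda,a)=\int_{\Omega(\lambda,a)}w(y)\,dy .
\]
This function controls all coefficients at once, including those on the boundary of the Newton polytope.

\begin{theorem}\label{thm:main}
Let $\theta\ge1$. The function $\Phi_q$ is log-concave on $\R^n\times\R^n$. There is a constant $c=c(n,\theta)>0$ such that
\[
c^{-1}\,\Phi_q(\lambda,a)\le K_{\lambda,a}(q)\le c\,\Phi_q(\lambda,a)
\]
for all $0<q\le1$, all partitions $\lambda$, and all $a\in\Z^n$ with $(\lambda,a)\in\Perm$.
\end{theorem}

\begin{proof}
The set of triples $(\lambda,a,y)$ with $y\in\Omega(\lambda,a)$ is convex. Thus $\Phi_q$ is log-concave by Proposition~\ref{prop:w} and Theorem~\ref{thm:prekopa}.

Let $\mathcal{T}$ be the set of integer patterns of shape $\lambda$ and weight $a$, which is nonempty. By Theorem~\ref{thm:mac} and Proposition~\ref{prop:w}, it suffices to prove $\Phi_q(\lambda,a)\asymp\sum_{T\in\mathcal T}w(T)$.

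The cubes of half-width $1/(4n)$ centered at the points of $\mathcal T$ are disjoint and contained in $\Omega(\lambda,a)$. On the cube around $T$ we have $w\asymp w(T)$ by the Lipschitz bound. This bounds $\Phi_q(\lambda,a)$ below by a constant multiple of the sum.

For the upper bound, write each equation prescribing the shape and the weight as two inequalities. Together with the interlacing conditions, these describe $\mathcal T$ as the set of integer solutions of a system $Au\le b$ in which $A$ depends only on $n$. The columns of $A$ are independent, since an array with zero gaps and zero shape is zero. Every $y\in\Omega(\lambda,a)$ violates each inequality by at most $\frac12$. By Lemma~\ref{lem:round}, the cubes of half-width $\rho$ centered at the points of $\mathcal T$ cover $\Omega(\lambda,a)$. On the intersection of $\G$ with the cube around $T$, we again have $w\asymp w(T)$. Summing over $T$ completes the proof.
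\end{proof}

For a fixed $q<1$, the weights $\psi_T$ are bounded above and below, so the force of the theorem lies in its uniformity as $q\to1$. It gives Jensen's inequality for any number of points with a single constant.

\begin{corollary}\label{cor:jensen}
Let $\theta\ge1$. Suppose $(\lambda,a)=\sum_jp_j(\lambda^j,a^j)$ is a finite convex combination with all $p_j>0$, where $\lambda$ and the $\lambda^j$ are partitions and $a$ and the $a^j$ are integer vectors. Then
\[
\prod_jK_{\lambda^j,a^j}(q)^{p_j}\le c^2K_{\lambda,a}(q).
\]
In particular, $K_{\lambda,b}(q)\le c^2K_{\lambda,a}(q)$ whenever $a$ and $b$ are partitions and $b$ dominates $a$.
\end{corollary}

\begin{proof}
If some $(\lambda^j,a^j)$ is not in $\Perm$, the left side vanishes. Otherwise $(\lambda,a)\in\Perm$ by convexity, and we apply Theorem~\ref{thm:main}. For the last claim, $a$ is a convex combination of permutations of $b$, and $P_\lambda$ is symmetric.
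\end{proof}

There is also a numerical analog of an inequality in \cite{LPP07}. We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL19}: if $f_1,f_2,f_3,f_4:\Z^N\to[0,\infty)$ satisfy
\[
f_1(u)f_2(v)\le f_3\big(\lfloor\tfrac{u+v}2\rfloor\big)f_4\big(\lceil\tfrac{u+v}2\rceil\big)
\]
for all $u,v$, with rounding done coordinatewise, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

\begin{corollary}
Let $\theta\ge1$. There is a constant $c'=c'(n,\theta)$ such that for all $0<q\le1$, all partitions $\lambda,\mu$, and all $x\in\R_{>0}^n$,
\[
P_\lambda(x)P_\mu(x)\le c'\,P_{\lfloor(\lambda+\mu)/2\rfloor}(x)\,P_{\lceil(\lambda+\mu)/2\rceil}(x).
\]
\end{corollary}

\begin{proof}
If $S,T$ are integer patterns, then so are $U=\lfloor(S+T)/2\rfloor$ and $V=\lceil(S+T)/2\rceil$, and $U+V=S+T$. By Proposition~\ref{prop:w},
\[
\psi_S\psi_T\asymp w(S)w(T)\le w\big(\tfrac{S+T}2\big)^2\asymp w(U)w(V)\asymp\psi_U\psi_V .
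\]
Apply the inequality above to the functions $T\mapsto\psi_Tx^{\wt(T)}$, supported on patterns of each of the four shapes, with the third function multiplied by a suitable constant.
\end{proof}

The hypothesis on $\theta$ cannot be weakened.

\begin{proposition}\label{prop:sharp}
For $0<\theta<1$ and any $n\geq 2$, no constant $c$ satisfies Corollary~\ref{cor:jensen}.
\end{proposition}

\begin{proof}
Take $q=1$ and $\lambda=(2d)$. The coefficients of $x_1^{2d}$ and $x_2^{2d}$ equal $1$. By \eqref{eq:row} and $G(d)\sim d^{\theta-1}$, the coefficient of $x_1^dx_2^d$ is asymptotic to $(d/2)^{\theta-1}/\Gamma(\theta)$, which tends to $0$.
\end{proof}

\section{Limits}

We now remove the constant by stretching the shape and the weight, as in Okounkov's theorem. The scaling is the one used by Borodin and Gorin \cite{BG15} to pass from Macdonald polynomials to Heckman--Opdam functions.

Call a pattern \newword{strict} if all of its gaps are positive, and let $\Perm^\circ$ be the relative interior of $\Perm$. A linear map sends the relative interior of a convex set onto the relative interior of its image, so $\Perm^\circ$ consists of the shapes and weights of strict patterns. A pattern of given shape and weight is determined by the $\binom{n-1}{2}$ \newword{free entries} $y^{(m)}_i$ with $2\le i\le m<n$. When the shape and weight are integral, the pattern is integral exactly when its free entries are. For $s\geq0$ and $(\lambda,a)\in\Perm^\circ$, set
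\begin{equation}\label{eq:K}
\K_s(\lambda,a)=\Gamma(\theta)^{-\binom n2}\int\prod_{m=2}^nR_s(y^{(m)},y^{(m-1)})^{\theta-1}\,dy ,
\end{equation}
where we integrate over the free entries of the strict patterns of shape $\lambda$ and weight $a$. For $\theta\geq1$ the integral is finite by Lemma~\ref{lem:bound}.

\begin{theorem}\label{thm:limit}
Let $\theta\ge1$ and $s\ge0$, and set $D=(\theta-1)\binom n2+\binom{n-1}2$. Let $\lambda^M$ be partitions and $a^M$ integer vectors with $|a^M|=|\lambda^M|$ and $(\lambda^M,a^M)/M\to(\lambda,a)\in\Perm^\circ$. Then
\[
\lim_{M\to\infty}M^{-D}K_{\lambda^M,a^M}(e^{-s/M})=\K_s(\lambda,a).
\]
The function $\log\K_s$ is concave on $\Perm^\circ$. If $D>0$, then $\K_0^{1/D}$ is concave.
\end{theorem}

\begin{proof}
For $u\in\R^{\binom{n-1}2}$, let $y(u)$ be the array of shape $\lambda$ and weight $a$ with free entries $u$. Let $T_M(u)$ be the integer array of shape $\lambda^M$ and weight $a^M$ with free entries $\lfloor Mu\rfloor$. Then $T_M(u)/M\to y(u)$. Taking $q=e^{-s/M}$, set
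\[
F_M(u)=M^{-(\theta-1)\binom n2}\,\psi_{T_M(u)}
\]
if $T_M(u)$ is a pattern, and $F_M(u)=0$ otherwise. By Theorem~\ref{thm:mac}, the expression under the limit is $\int F_M$.

Suppose $y(u)$ is a strict pattern. If $d_M/M\to d>0$, then Lemma~\ref{lem:gamma} gives $G(d_M)\sim(M\br{d}_s)^{\theta-1}$. Also $G(0)\to\Gamma(\theta)$. By \eqref{eq:psi}, $F_M(u)$ converges to the integrand of \eqref{eq:K}, including its constant factor. If instead $y(u)$ has a negative gap, then $F_M(u)=0$ for large $M$. The remaining $u$ form a null set, because each gap is an affine function of $u$ and is positive somewhere.

Since $[d]\le d$ for $d\ge1$, Lemma~\ref{lem:bound} gives $w(T)\le(\lambda_1^M+2n)^{(\theta-1)\binom n2}$ for every integer pattern $T$ of shape $\lambda^M$. By Proposition~\ref{prop:w}, the functions $F_M$ are uniformly bounded. Their supports lie in a fixed bounded set, so the limit follows by dominated convergence.

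The array $y(u)$ is linear in $(\lambda,a,u)$. Hence the integrand of \eqref{eq:K}, extended by zero, is log-concave in these variables by Theorem~\ref{thm:kernel}. Theorem~\ref{thm:prekopa} now shows that $\K_s$ is log-concave. Finally, $\K_0$ is homogeneous of degree $D$. Its superlevel set $\{\K_0\ge1\}$ is convex, so $\K_0^{1/D}$ is superadditive and homogeneous of degree one, and therefore concave.
\end{proof}

For $\theta=1$, the function $\K_s$ is a volume and we recover Okounkov's theorem for $GL_n$. For $\theta<1$ and $n=2$, formula \eqref{eq:K} gives
\[
\K_s\big((d,0),(u,d-u)\big)=\frac1{\Gamma(\theta)}\left(\frac{\br{u}\br{d-u}}{\br d}\right)^{\theta-1},
\]
which is strictly log-convex in $u$.

Being a limit of coefficients of symmetric polynomials, $\K_s(\lambda,a)$ is symmetric in $a$. A symmetric log-concave function can only increase when its argument is replaced by a convex combination of permutations of itself. This gives exact monotonicity in the limit.

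\begin{corollary}
Let $\theta\ge1$. If $(\lambda,b)\in\Perm^\circ$ and $a$ lies in the convex hull of the permutations of $b$, then $\K_s(\lambda,a)\ge\K_s(\lambda,b)$.
\end{corollary}

The integrand of $\K_0$ is familiar in random matrix theory. Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The \newword{$\beta$-corners process} \cite{Ner03,GM20} with strictly decreasing top row $\lambda$ is the probability measure on patterns of shape $\lambda$ with density proportional to
\begin{equation}\label{eq:corners}
\prod_{m=1}^{n-1}\Delta(y^{(m)})^{2-\beta}\prod_{i,j}\big|y^{(m+1)}_i-y^{(m)}_j\big|^{\beta/2-1}.
\end{equation}
For $\beta=1,2,4$, it is the joint law of the spectra of the leading principal submatrices of a uniformly random real, complex or quaternionic self-adjoint matrix with spectrum $\lambda$. The weight of the pattern is then the diagonal of the matrix. Gorin and Marcus \cite{GM20} studied the maximizer of \eqref{eq:corners} and the Gaussian fluctuations around it as $\beta\to\infty$. Theorem~\ref{thm:kernel} controls the density on the whole polytope.

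\begin{corollary}
The density of the $\beta$-corners process is log-concave if and only if $\beta\ge2$. In that case, each row and the weight also have log-concave densities on the affine spans of their supports.
\end{corollary}

\begin{proof}
Up to a factor depending only on $\lambda$, the density \eqref{eq:corners} is
\[
\prod_{m=2}^nR_0(y^{(m)},y^{(m-1)})^{\beta/2-1}.
\]
For $\beta\geq2$, apply Theorems~\ref{thm:kernel} and \ref{thm:prekopa}. For $\beta<2$, the density tends to infinity as one gap tends to zero and the others stay positive. This is impossible for a log-concave function that is positive on a bounded open convex set.
\end{proof}

Our last application is an exact inequality for Jack polynomials as functions of $x$.

\begin{corollary}
Let $\theta\ge1$ and $q=1$. For every partition $\lambda$, the function
\[
\big(\Delta(x)^\theta P_\lambda(x)\big)^{1/(|\lambda|+\theta\binom n2)}
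\]
is concave on the chamber $x_1>\cdots>x_n>0$.
\end{corollary}

\begin{proof}
By homogeneity, as in the proof of Theorem~\ref{thm:limit}, it suffices to show that $H_\lambda(x)=\Delta(x)^\theta P_\lambda(x)$ is log-concave on the chamber. We use induction on the number of variables, the case of one variable being clear. Since $P_\lambda=(x_1\cdots x_n)^{\lambda_n}P_{\lambda-(\lambda_n^n)}$, we may assume $\lambda_n=0$. The integral formula of Okounkov and Olshanski \cite[\S6]{OO97} then states that $P_\lambda(x)$ is a positive constant times
\[
\Delta(x)^{1-2\theta}\int P_\lambda(y)\,\Delta(y)\prod_{i,j}|x_i-y_j|^{\theta-1}\,dy ,
\]
integrated over $y\in\R^{n-1}$ strictly interlacing $x$. Equivalently, $H_\lambda(x)$ is a positive constant times $\int H_\lambda(y)R_0(x,y)^{\theta-1}dy$. The result follows from Theorems~\ref{thm:kernel} and \ref{thm:prekopa}.
\end{proof}

It remains to find an exact discrete form of these inequalities. Discrete log-concavity in the highest weights can fail even when its asymptotic version holds, as Chindris, Derksen and Weyman \cite{CDW07} showed for Littlewood--Richardson coefficients. For fixed $\lambda$, however, we conjecture that $\sum_aK_{\lambda,a}(q)\,x^a/a!$ is Lorentzian in the sense of \cite{HMMS22} whenever $t\le q$. A proof would put exact inequalities in place of Corollary~\ref{cor:jensen} along root directions, and might indicate what replaces the affine Demazure crystal when $t$ is positive.

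\end{document}
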